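\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title[Oriented $S^1$-manifolds with 5 fixed points]{Circle actions on oriented manifolds with 5 fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a circle action on a compact oriented manifold $M$ of positive dimension whose isotropy submanifolds are orientable. Jang proved that the action cannot have exactly three fixed points if $\dim M=12$, and asked about five. We prove that if there are three or five fixed points, then $\dim M$ is a power of 2. Consequently, in dimensions 12 and 24, a positive integer is the number of fixed points of such an action if and only if it is not 1, 3, or 5. For spin manifolds, where the orientability assumption is automatic, we show that the positive dimensions in which five fixed points occur are exactly 8 and 16.
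\end{abstract}

\maketitle

\section{Introduction}

A basic problem on circle actions is to relate the number of fixed points to the dimension of the manifold. In this paper, manifolds and actions are smooth, manifolds have no boundary, and they need not be connected.

\begin{que}\label{q1}
For which positive integers $n$ and $k$ is there a circle action with exactly $k$ fixed points on a compact oriented manifold of dimension $2n$?
\end{que}

The following facts are classical; see \cite{J1}.
\begin{enumerate}
\item The value $k=1$ never occurs.
\item Every even $k$ occurs for every $n$, by taking copies of a rotation of $S^{2n}$.
\item An odd $k$ can occur only if $n$ is even.
\item Linear actions on $\mathbb{CP}^{k-1}$ and $\mathbb{HP}^{k-1}$ realize $k$ in dimensions $2(k-1)$ and $4(k-1)$, and $\mathbb{OP}^2$ realizes $k=3$ in dimension 16.
\end{enumerate}

The lowest dimension that these facts leave undecided is 12, where the undecided values are $k=3$ and $k=5$. Jang \cite[Theorem 1.3]{J1} excluded $k=3$, assuming that the isotropy submanifolds are orientable, and left the other value as a problem.

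\begin{que}[{\cite[Question 9.2]{J1}}]\label{q2}
Can $k=5$ occur in dimension 12?
\end{que}

We answer this question under the assumption of \cite{J1}. In fact, we need only the following part of that assumption.

\begin{Definition}
A circle action on $M$ satisfies \textbf{condition (O)} if, for every $b\geq 1$, each component of $M^{\Z_{2^b}}$ that contains an $S^1$-fixed point is orientable.
\end{Definition}

\begin{theorem}\label{main}
Let the circle act on a compact oriented manifold $M$ of positive dimension with exactly 3 or exactly 5 fixed points. If condition (O) holds, then $\dim M$ is a power of 2.
\end{theorem}

\begin{rem}
Condition (O) holds if the action preserves a stable complex structure, and it holds for every action on a spin manifold (Lemma \ref{spinO}). It does not hold for all actions on oriented manifolds \cite[Section 2]{W2}.
\end{rem}

Since $\mathbb{CP}^6$ and $\mathbb{HP}^6$ carry actions with seven fixed points, Theorem \ref{main} settles Question \ref{q1} in two new dimensions for actions satisfying (O); see Table \ref{table}.

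\begin{cor}\label{cor}
Let $2n\in\{12,24\}$ and $k\geq 1$. A compact oriented $2n$-dimensional $S^1$-manifold that satisfies (O) and has exactly $k$ fixed points exists if and only if $k\notin\{1,3,5\}$.
\end{cor}

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
$2n$ & Possible $k$ & Examples \\ \hline
$2,6,10,14,\dots$ & $k$ even & Spheres \\ \hline
$4,8,16$ & $k\neq 1$ & Spheres and $\mathbb{CP}^2$, $\mathbb{HP}^2$, $\mathbb{OP}^2$ \\ \hline
$12$ & $k\neq 1,3,5$ & Spheres and $\mathbb{CP}^6$ \\ \hline
$24$ & $k\neq 1,3,5$ & Spheres and $\mathbb{HP}^6$ \\ \hline
\end{tabular}
\medskip
\caption{Numbers of fixed points under condition (O)}\label{table}
\end{table}

For spin manifolds we determine the possible dimensions completely.

\begin{theorem}\label{spin}
A compact spin manifold of dimension $2n>0$ with a circle action having exactly 5 fixed points exists if and only if $2n\in\{8,16\}$.
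\end{theorem}

Jang conjectured that $\dim M\leq 8(k-1)$ whenever $k$ is odd \cite[Conjecture 9.1]{J1}. For spin manifolds and $k=5$, Theorem \ref{spin} proves this with the optimal bound 16 in place of 32.

The closest earlier results concern three fixed points. After \cite{J1}, Wiemeler \cite{W1} proved that the dimension is then $4\cdot 2^a$ or $8(2^a+2^b)$ with $a\neq b$, and that it is 8 or 16 for a spin manifold. Dong and Wang \cite{DW} then reduced the list for oriented manifolds to 4, 8, and 16. So the new content of Theorem \ref{main} is the case of five fixed points. We include the case of three fixed points because our induction needs it, and we do not use the results of \cite{W1,DW}. Those papers rest on the fact that, with three fixed points, at most two Pontryagin numbers are non-zero. This fails for five fixed points, as $\mathbb{HP}^4$ shows.

\subsection{Idea of proof of Theorem \ref{main}}

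We localize at the fixed set of $\Z_2\subset S^1$, as in the work of Kosniowski and Stong on involutions \cite{KS}. To a component $F$ of $M^{\Z_2}$ we attach an $\F$-algebra $A_F$ with a non-degenerate bilinear form. Its dimension is at most the number of fixed points in $F$. It contains the squares of the Stiefel--Whitney classes of $F$ and of its normal bundle $N$. Because $F$ is orientable, it also contains the total class $w(N)$ itself, which comes from the equivariant Euler class of $N$.

The signature of $M$ is odd, so some $F$ has a self-intersection of odd signature. With at most five fixed points, every isotropic subspace of our algebras has dimension at most two. By induction on the dimension, we show that these facts are compatible only if $\dim M$ is a power of 2.

\subsection{Organization}

Section \ref{s2} collects background. Section \ref{s3} constructs the algebras $A_F$, and Section \ref{s4} studies them when there are few fixed points. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s5}, and Theorem \ref{spin} in Section \ref{s6}. Section \ref{s7} states what remains open.

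\section{Background}\label{s2}

Let the circle act on a compact oriented $2n$-dimensional manifold $X$ with finitely many fixed points. At a fixed point $p$, the tangent space is a sum of $n$ planes on which the circle acts with positive \textbf{weights} $m_{p,1},\dots,m_{p,n}$. This decomposition orients $T_pX$. The \textbf{sign} $\epsilon(p)=\pm1$ compares that orientation with the orientation of $X$. Put
\[
\mu_X(p)=\frac{\epsilon(p)}{m_{p,1}\cdots m_{p,n}}.
\]
Write $H^*(BS^1;\Z)=\Z[x]$. For an equivariant class $\alpha$, let $\alpha(p)$ be the number obtained by restricting $\alpha$ to $p$ and setting $x=1$.

\begin{theorem}[Localization, \cite{AB}]\label{abbv}
For $\alpha\in H^{2j}_{S^1}(X;\Q)$, the equivariant integral of $\alpha$ is $x^{j-n}\sum_p\mu_X(p)\alpha(p)$. In particular, the sum is zero if $j<n$, equals the ordinary integral if $j=n$, and is an integer if $\alpha$ is integral.
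\end{theorem}

\begin{theorem}[Signature formula, \cite{AS}]\label{as}
As rational functions of $t$,
\[
\sign(X)=\sum_p\epsilon(p)\prod_{i=1}^n\frac{1+t^{m_{p,i}}}{1-t^{m_{p,i}}}.
\]
\end{theorem}

We use three standard consequences. The first is Theorem \ref{abbv} with $\alpha=1$, and the second is Theorem \ref{as} at $t=0$. The third is due to Kosniowski \cite{K}; a proof is also given in \cite[Section 7]{J1}.

\begin{lem}\label{basic}
Let $X$ have $k$ fixed points, and let $n>0$.
\begin{enumerate}
\item $k\neq1$.
\item $\sign(X)\equiv k \pmod 2$. In particular, $n$ is even if $k$ is odd.
\item If $k=2$, the two fixed points have the same weights and opposite signs.
\end{enumerate}
\end{lem}

The Wu class of a stable real vector bundle $E$ is $v(E)=Sq^{-1}w(E)$. Its component $v_j$ is a universal polynomial in $w_1,\dots,w_j$. For $j>0$, modulo decomposable monomials,
\begin{equation}\label{wu}
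v_j\equiv\begin{cases} w_j & \text{if $j$ is a power of 2,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $v$ is the multiplicative sequence of $Q=1+t+t^2+t^4+\cdots$ over $\F$. So the coefficient of $w_j$ in $v_j$ is the coefficient of $t^j$ in $tQ'/Q=Q+1$. For a compact oriented manifold $Z$ of dimension $2z\geq0$, Wu's formula \cite{MS} gives
\begin{equation}\label{wusign}
\sign(Z)\equiv\chi(Z)\equiv\int_Z v_z(TZ)^2 \pmod 2.
\end{equation}

We write $\Z_{(2)}$ for the ring of rational numbers with odd denominator, and $\langle\,\cdot\,\rangle$ for a linear span over $\F$. A subspace is \textbf{isotropic} for a bilinear form if the form vanishes identically on it. For a non-degenerate form, such a subspace has at most half the dimension of the whole space.

\section{Algebras describing oriented $S^1$-manifolds}\label{s3}

In this section and the next, $M$ is a compact connected oriented $S^1$-manifold of dimension $2n>0$ with $k$ fixed points, $0<k<\infty$. We assume that (O) holds and that $\Z_2$ acts non-trivially.

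By a \textbf{component} we mean a component of $M^{\Z_2}$ that contains an $S^1$-fixed point. For a component $F$, let $k_F$ be its number of fixed points and let $N$ be its normal bundle. Write
\[
\dim F=2f,\qquad \operatorname{rank}N=2r,\qquad n=f+r,\qquad r\geq1.
\]
Orient $F$ and $N$ compatibly with $M$. At a fixed point in $F$, the even weights belong to $TF$ and the odd weights to $N$. By Lemma \ref{basic}, $k_F=1$ if and only if $F$ is a point.

Since $\Z_2$ acts trivially on $F$, we have $H^*_{\Z_2}(F;\F)=H^*(F;\F)[\tau]$ with $\deg\tau=1$. Restricting to $\Z_2$, reducing modulo 2, and setting $\tau=1$ defines a ring homomorphism
\[
H^{\mathrm{even}}_{S^1}(F;\Z)\longrightarrow H^*(F;\F),\qquad \alpha\longmapsto\bar\alpha .
\]
Let $R_F$ be its image. We have $\bar x=1$. As $\Z_2$ acts on $N$ by $-1$, the equivariant Euler class $e_N$ of $N$ is sent to the total Stiefel--Whitney class
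\[
w=w(N)\in R_F.
\]
A sufficiently large power of $w$ with exponent $2^j$ equals 1, so $w$ is a unit of $R_F$. For an inhomogeneous class in $H^*(F;\F)$, the symbol $\int_F$ denotes the integral of its part of degree $2f$.

\begin{lem}\label{congr}
Let $\alpha\in H^{\mathrm{even}}_{S^1}(F;\Z)$. The following sums over the fixed points in $F$ lie in $\Z_{(2)}$, and modulo 2,
\[
\sum_{p}\mu_F(p)\alpha(p)\equiv\int_F\bar\alpha,\qquad
\sum_{p}\mu_M(p)\alpha(p)\equiv\int_F\bar\alpha\,w^{-1}.
\]
\end{lem}

\begin{proof}
Integration over the fiber commutes with restriction to $\Z_2$ and with reduction modulo 2. So the first statement follows from Theorem \ref{abbv} for $F$.

For the second, note that $\mu_F(p)=\mu_M(p)e_N(p)$ and that $e_N(p)$ is odd. Apply the first statement to $\alpha e_N^{2^j-1}$. It shows that $\sum_p\mu_M(p)\alpha(p)e_N(p)^{2^j}$ is an integer congruent to $\int_F\bar\alpha w^{2^j-1}$. For large $j$ we have $w^{2^j}=1$, and $e_N(p)^{2^j}$ tends to 1 in the 2-adic topology. The claim follows.
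\end{proof}

\begin{Definition}
Let $A_F$ be the quotient of $R_F$ by the ideal of all $u$ such that $\int_Fuu'=0$ for every $u'\in R_F$. Put
\[
\lambda_F(u)=\int_F u\,w^{-1},\qquad A=\prod_FA_F,\qquad \lambda=\sum_F\lambda_F\colon A\to\F.
\]
Let $V_j\subset A_F$ be the image of $H^{2j}_{S^1}(F;\Z)$, and let $W_j\subset A$ be the image of $H^{2j}_{S^1}(M;\Z)$.
\end{Definition}

The expression for $\lambda$ is the one in the Kosniowski--Stong formula \cite{KS}. The bilinear forms $\int_Fuu'$ on $A_F$ and $\lambda(uu')$ on $A$ are non-degenerate. Since $\bar x=1$, the subspaces $V_j$ and $W_j$ increase with $j$. They contain 1 and satisfy $V_iV_j\subset V_{i+j}$ and $W_iW_j\subset W_{i+j}$.

\begin{pro}\label{alg}
The following hold.
\begin{enumerate}
\item $A_F$ is a local algebra with residue field $\F$, and $\dim A_F\leq k_F$. Hence its maximal ideal $\m$ satisfies $\m^{k_F}=0$.
\item $\int_F$ vanishes on $V_j$ for $j<f$, and $\lambda$ vanishes on $W_j$ for $j<n$. On the image of a class of degree $2n$, the value of $\lambda$ is the integral of that class over $M$, modulo 2.
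\item If $2j<f$, then $\dim V_j\leq k_F/2$. If $2j<n$, then $\dim W_j\leq k/2$.
\item If $u\in V_j$, the element of $A$ that equals $wu$ on $F$ and $0$ on the other components lies in $W_{r+j}$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{congr}, a class that vanishes at all fixed points in $F$ maps to zero in $A_F$. So $A_F$ is a quotient of a subgroup of $\Z^{k_F}$, and $\dim A_F\leq k_F$. The equivariant Thom class of a fixed point in $F$ has integral 1, so $A_F\neq0$. Every element of $R_F$ is a scalar plus a nilpotent element. This proves (1).

Part (2) follows from Theorem \ref{abbv} and Lemma \ref{congr}. It shows that the subspaces in (3) are isotropic, which proves (3). For (4), apply the equivariant Gysin map of $F\subset M$.
\end{proof}

The \textbf{residue} on $F$ of an element of $A$ is its image in $A_F/\m=\F$. We shall use the following elements:
\[
\omega=w+1,\qquad a_j=w_j(TF)^2,\qquad b_j=w_j(N)^2.
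\]
The classes $a_j,b_j\in H^{2j}(F;\F)$ are homogeneous. They lie in $R_F$ and define elements of $V_j$. To see this, let $\C_1$ be the standard representation of $S^1$. The group $\Z_2$ acts trivially on $TF\otimes\C$ and on $N\otimes\C_1$, so the $j$-th equivariant Chern classes of these bundles are sent to $a_j$ and $b_j$. We also have
\begin{equation}\label{omega}
\omega\in V_r\cap\m,\qquad \omega^2=\sum_{j>0}b_j.
\end{equation}

Finally, let $C_j\in W_j$ be the image of the $j$-th equivariant Chern class of $TM\otimes\C$, and put $C(T)=\sum_jC_jT^j$. The bundle $N\otimes\C$ is the tensor product of $N\otimes\C_1$, which has complex rank $2r$, with the dual of $\C_1$. Therefore on $F$,
\begin{equation}\label{chern}
C(T)=\Big(\sum_{i\geq0}a_iT^i\Big)\Big(\sum_{i\geq0}b_iT^i(1+T)^{2r-i}\Big).
\end{equation}
In particular, the residue of $C(T)$ on $F$ is $(1+T)^{2r}$. On a component that is a point, $\lambda_F(1)=1$ and $C(T)=(1+T)^{2n}$.

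\section{Preliminaries: few fixed points}\label{s4}

We first select a component. The proof is the usual derivation of Hirzebruch's self-intersection formula for an involution (see \cite[Section 6]{AS}), arranged so that only components containing fixed points appear.

\begin{lem}\label{special}
Suppose that $k$ is odd. Then there is a component $F$ with $z:=f-r\geq0$ such that the class $y=v_z(TF-N)^2\in H^{2z}(F;\F)$ satisfies
\[
\int_F y\,w=1.
\]
The class $y$ is a homogeneous polynomial in the $a_j$ and $b_j$, so it defines an element of $V_z$. If $z>0$, then modulo decomposable monomials this polynomial is $a_z+b_z$ when $z$ is a power of 2, and is $0$ otherwise.
\end{lem}

\begin{proof}
Substituting $t=-e^{-2x}$ in Theorem \ref{as} gives
\[
\sign(M)=\sum_F\ \sum_{p\in F^{S^1}}\epsilon(p)\prod_{m_{p,i}\text{ even}}\coth(m_{p,i}x)\prod_{m_{p,i}\text{ odd}}\tanh(m_{p,i}x).
\]
By Theorem \ref{abbv}, the inner sum is the equivariant integral over $F$ of $e_NL(TF)L(N)^{-1}$, where $L$ is the Hirzebruch class. Let $Z_F\subset F$ be the zero set of a generic section of $N$. It is empty if $f<r$. Otherwise it is a compact oriented manifold of dimension $2(f-r)$ with stable tangent bundle $TF-N$. The constant term of the inner sum is thus $\sign(Z_F)$.

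Since $\sign(M)$ is odd, some $\sign(Z_F)$ is odd. For this $F$, equation \eqref{wusign} gives $\int_Fy\,w=\int_Fy\,w_{2r}(N)=1$. The last assertions follow from \eqref{wu}, because squaring is a ring homomorphism modulo 2.
\end{proof}

Next, on a component with at most three fixed points, almost all of the classes $a_j$ and $b_j$ vanish.

\begin{lem}\label{small}
Let $F$ be a component. Suppose that either $k_F=2$, or $k_F=3$ and $\int_Fa_{f/2}^2=0$. Then $a_j=b_j=0$ in $A_F$ for $0<j<f$. Moreover:
\begin{enumerate}
\item If $k_F=2$, then $a_f=b_f=0$ and $w^2=1$ in $A_F$. So $C(T)=(1+T)^{2r}$ on $F$.
\item If $k_F=3$, then $\int_Fa_f=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $0<j<f$ and $u\in\{a_j,b_j\}$. Then $\int_F1=\int_Fu=0$. We claim that $\int_Fu^2=0$. This is clear unless $2j=f$. If $k_F=2$, it holds because $\m^2=0$. If $k_F=3$, it holds for $a_{f/2}$ by assumption, and $\int_Fb_{f/2}^2=\int_F\omega^4=0$ because $\m^3=0$. So $\langle1,u\rangle$ is isotropic and has dimension at most one. As $u$ is nilpotent, $u=0$.

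If $k_F=2$, then $b_f=\omega^2=0$. Also $\int_Fa_f$ is the reduction of $\int_Fc_f(TF\otimes\C)$, which is zero by Theorem \ref{abbv} and Lemma \ref{basic}(3). Since $a_f$ has top degree, $a_f=0$.

If $k_F=3$, then $\int_Fv_f(TF)^2=1$ by Lemma \ref{basic}(2) and \eqref{wusign}. The integrand is a polynomial in the $a_j$ whose decomposable terms vanish in $A_F$. Hence $\int_Fa_f=1$.
\end{proof}

\section{Non-existence: dimensions that are not powers of 2}\label{s5}

We prove the following strengthening of Theorem \ref{main} by induction on $n$.

\begin{pro}\label{ind}
Let $M$ be a compact oriented $S^1$-manifold of dimension $2n>0$ with $k\in\{3,5\}$ fixed points, satisfying (O). Then $n$ is a power of 2. If $M$ is connected and $k=3$, then also $\int_Mw_{n/2}(TM)^4=0$.
\end{pro}

Some connected component of $M$ has an odd number of fixed points, hence 3 or 5. So we may assume that $M$ is connected. Dividing $S^1$ by the largest subgroup of 2-power order that acts trivially, we may also assume that $\Z_2$ acts non-trivially. Both steps preserve (O), so Sections \ref{s3} and \ref{s4} apply.

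Assume that Proposition \ref{ind} holds in all positive dimensions less than $2n$. Every component $F$ satisfies (O) and has smaller dimension than $M$. Therefore:
\begin{itemize}
\item if $k_F\in\{3,5\}$, then $f$ is a power of 2;
\item Lemma \ref{small} applies to every component with $k_F\in\{2,3\}$.
\end{itemize}
For the rest of this section, $F$, $z$, and $y$ are as in Lemma \ref{special}. Thus $f=r+z$ and $n=2r+z$.

\begin{lem}\label{pos}
If $z>0$, then $k=5$ and $n$ is a power of 2.
\end{lem}

\begin{proof}
Since $0<z<f$, we have $\int_Fy=0$, and so
\begin{equation}\label{yomega}
\int_Fy\,\omega=1.
\end{equation}
In particular, $y$ and $\omega$ are non-zero in $A_F$. By Lemma \ref{small}, $k_F\geq4$, and hence $k=5$. There are two possibilities. Either $k_F=5$, in which case $A=A_F$ and $f$ is a power of 2, or $k_F=4$ and the only other component is a point $p_0$.

Let $e\in W_r$ be the element that equals $w$ on $F$, and equals $0$ at $p_0$ if $p_0$ is present. By Proposition \ref{alg}(4), $ey\in W_f$. Since $\lambda(e\cdot ey)=\int_Fwy=1$, Proposition \ref{alg}(2) shows that $e\notin W_{r-1}$. Now Proposition \ref{alg}(3) gives
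\begin{equation}\label{W}
W_j=\langle1\rangle\ \text{ for } 0\leq j<r,\qquad W_j=\langle1,e\rangle\ \text{ for } r\leq j<n/2.
\end{equation}

Suppose that $k_F=4$, and let $q$ be the largest power of 2 dividing $2f$. The residues of $C(T)$ on $F$ and at $p_0$ differ by the factor $(1+T)^{2f}=1+T^q+\cdots$. Hence the two residues of $C_j$ agree for $j<q$ and differ for $j=q$. So $C_q\notin\langle1\rangle$, and \eqref{W} gives
\begin{equation}\label{q}
q\geq r\qquad\text{if }k_F=4.
\end{equation}
We now compare $z$ with $r$.

\smallskip
\emph{Case 1: $z>2r$.} Then $2r<n/2$, so $e^2\in\langle1,e\rangle$. If $k_F=4$, comparing residues gives $e^2=e$. Then $\omega=0$, a contradiction.

So $k_F=5$ and $\omega^2\in\langle1,\omega\rangle$. As $\omega$ is nilpotent, $\omega^2=0$. The ideal $\omega A_F$ is then isotropic and has dimension at most two, so $\omega\m^2=0$. By \eqref{yomega} and Lemma \ref{special}, it follows that $\int_F(a_z+b_z)\omega=1$.

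By \eqref{chern}, the class $C_z$ equals $\sum_ia_ib_{z-i}$ plus terms of degree less than $2z$. Also $w$ has no terms of degree greater than $2r$. Since $w^{-1}=w$ in $A_F$,
\[
\lambda(C_z)=\int_FC_z\,w=\int_F\Big(\sum_ia_ib_{z-i}\Big)\omega=\int_F(a_z+b_z)\,\omega=1.
\]
This contradicts Proposition \ref{alg}(2), because $z<n$.

\smallskip
\emph{Case 2: $z=2r$.} Then $f=3r$ is not a power of 2, so $k_F=4$. Here $q$ is twice the largest power of 2 dividing $r$. By \eqref{q}, $r$ is a power of 2, and so is $n=4r$.

\smallskip
\emph{Case 3: $r<z<2r$.} Then $2r<f$, so $V_r=\langle1,\omega\rangle$. By \eqref{yomega}, $\omega\notin V_{r-1}$. Hence $V_{r-1}=\langle1\rangle$, and $a_j=b_j=0$ in $A_F$ for $0<j<r$. Every decomposable monomial in $y$ has a factor with index at most $z/2<r$, so it vanishes. As $y\neq0$, the number $z$ is a power of 2.

Since $z<f<2z$, the number $f$ is not a power of 2, and so $k_F=4$. Since $f=z+r$ with $r<z$, the numbers $f$ and $r$ are divisible by the same powers of 2. As in Case 2, \eqref{q} shows that $r$ is a power of 2. This contradicts $z/2<r<z$.

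\smallskip
\emph{Case 4: $z\leq r$.} We first claim that
\begin{equation}\label{claim}
a_j=b_j=0\ \text{ in $A_F$ for } 0<j<z.
\end{equation}
If $z<r$, then $2z<f$ and $V_z=\langle1,y\rangle$. By \eqref{yomega}, $y\notin V_{z-1}$. So $V_{z-1}=\langle1\rangle$, which proves \eqref{claim}.

Now let $z=r$, so that $f=2r$ and $n=3r$. Suppose that \eqref{claim} fails, and let $j<r$ be the least index at which it fails. On $F$ we have $C_j=\binom{2r}{j}+a_j+b_j$, and $C_j\in\langle1\rangle$ by \eqref{W}. Hence $a_j=b_j\neq0$ in $A_F$.

Thus $V:=V_{r-1}=\langle1,b_j\rangle$ is an isotropic plane in $A_F$. Its orthogonal complement $V^\perp$ contains $y$ and $\omega$. By \eqref{yomega}, neither of them lies in $V$. Since $\dim V^\perp/V=\dim A_F-4\leq1$, we conclude that $k_F=5$ and
\[
\omega=y+\beta b_j\ \text{ in $A_F$ for some }\beta\in\F,\qquad \int_Fy^2=1.
\]

Let $S\subset H^*(F;\F)$ be the graded subring generated by the $a_i$ and $b_i$. By \eqref{omega}, the element $\sum_{i>0}b_i+y^2+\beta b_j^2$ of $S$ is zero in $A_F$, and its part of degree $2j$ is $b_j$. Pairing it with the homogeneous elements of $S$ of degree $2(f-j)$, we see that $\int_Fb_js=0$ for every $s\in S$. Therefore
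\[
\lambda(\omega^2)=\int_F\sum_{i\geq2}(y+\beta b_j)^i=\int_F\sum_{i\geq2}y^i=\int_Fy^2=1.
\]
But $\omega^2=(e+1)^2\in W_{2r}$ and $2r<n$, so $\lambda(\omega^2)=0$. This contradiction proves \eqref{claim}.

By \eqref{claim} and $y\neq0$, the number $z$ is a power of 2 and $y=a_z+b_z$ in $A_F$. Hence $C_z=\binom{2r}{z}+y$ on $F$, so $C_z\notin\langle1\rangle$. By \eqref{W}, we get $z=r$ and $C_r\in e+\langle1\rangle$.

If $k_F=4$, then $q=4r$. So the two residues of $C_r$ agree, while those of $e$ differ, which is impossible. If $k_F=5$, then $y=\omega$ in $A_F$. Hence $\lambda(\omega^2)=\int_Fy^2=\int_Fy\,\omega=1$, which again contradicts $\omega^2\in W_{2r}$.

\smallskip
So only Case 2 can occur, and $n$ is a power of 2.
\end{proof}

\begin{lem}\label{zero}
If $z=0$, then $n$ is a power of 2.
\end{lem}

\begin{proof}
Here $n=2f=2r$ and $\int_Fw=1$. If $k_F\in\{3,5\}$, then $f$ is a power of 2 and we are done. Since $f>0$, the remaining values of $k_F$ are 4 and 2. Let $q$ be the largest power of 2 dividing $n$, and suppose that $q<n$. Then $n/q$ is odd and at least 3.

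\smallskip
\emph{Case 1: $k_F=4$.} The other component is a point, and $A=A_F\times\F$. From $\lambda(1)=0$ we get $\lambda(1,0)=1$, so $(1,0)\notin W_{n-1}$. The residues of $C_q$ are $\binom nq=1$ and $\binom{2n}q=0$. Hence $C_q=(1+u,0)$ with $u\in\m$.

Since $\m^4=0$, we have $(1,0)=C_q^4\in W_{4q}$. So $4q\geq n$, which means that $n=3q$. Modulo 2, we have $\binom{3q}{q-i}=0$ for $0<i<q$, and $\binom{3q-i}{q-i}=\binom{3q-i}{2q}=1$ for $0<i\leq q$. By \eqref{chern} and \eqref{omega},
\[
u\equiv a_q+b_1+\dots+b_q\equiv a_q+\sum_{i>q}b_i\pmod{\m^2}.
\]
The terms on the right have square zero, because $4q>\dim F=3q$. As $\m^4=0$, we get $u^2=0$. So $(1,0)=C_q^2\in W_{2q}\subset W_{n-1}$, a contradiction.

\smallskip
\emph{Case 2: $k_F=2$.} By Lemma \ref{small}(1), $\lambda_F(1)=\int_Fw=1$ and $\lambda_F(C(T))=(1+T)^n$. We use the relation
\begin{equation}\label{van}
\lambda(C(T))\equiv0\pmod{T^n},
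\end{equation}
which follows from Proposition \ref{alg}(2).

Suppose first that no component has three fixed points. The other components are then one point, three points, or one point together with a component $F'$ with two fixed points. In the last case $\lambda(1)=0$ forces $\lambda_{F'}(1)=0$, so $F'$ contributes nothing to \eqref{van}, by Lemma \ref{small}(1). In every case,
\[
\lambda(C(T))=(1+T)^n+(1+T)^{2n}=T^q+\cdots,
\]
which contradicts \eqref{van}.

So there is a component $F'$ with three fixed points, and $F$ and $F'$ are the only components. Write $\dim F'=2g$. Then $g$ is a power of 2, $g<n$, and $\lambda_{F'}(1)=1$. Put $U=T^g$, so that $(1+T)^g=1+U$. Let $\kappa\in\F$ be the integral over $F'$ of its class $b_g$. By Lemma \ref{small} and \eqref{chern},
\[
\lambda_{F'}(C(T))=(1+T)^{2n-2g}\Big(1+U+\frac{\kappa U}{1+U}\Big)=(1+T)^{2n}\,\frac{1+\kappa U+U^2}{(1+U)^3}.
\]
Hence \eqref{van} becomes
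\[
(1+T)^n\equiv\frac{(1+U)^3}{1+\kappa U+U^2}\pmod{T^n}.
\]
If $\kappa=0$, this says that $(1+T)^{n-g}\equiv1$, which is false since $0<n-g<n$. If $\kappa=1$, the right side is $1+T^{3g}+\cdots$ and the left side is $1+T^q+\cdots$ with $q<n$. So $q=3g$, which is impossible for a power of 2.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{ind} and Theorem \ref{main}}]
By Lemmas \ref{pos} and \ref{zero}, $n$ is a power of 2.

Suppose that $k=3$, and put $h=n/2$. By Lemma \ref{pos} we have $z=0$, so $f=r=h$. Any component other than $F$ is a point, where $C_h=\binom{4h}{h}=0$. On $F$, Lemma \ref{small} gives $C_h=\binom{2h}{h}+a_f+b_f=a_f+b_f$, whose square is zero. Hence $\int_Mw_h(TM)^4=\lambda(C_h^2)=0$. This completes the induction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The values 1, 3, and 5 are excluded by Lemma \ref{basic} and Theorem \ref{main}. Generic linear actions on $S^{2n}$, $\mathbb{CP}^6$, and $\mathbb{HP}^6$ have 2, 7, and 7 fixed points. They satisfy (O), since their isotropy submanifolds are spheres and complex or quaternionic projective spaces. Disjoint unions of these realize all other values of $k$. If the actions are chosen effective, gluing along free orbits gives connected examples.
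\end{proof}

\section{Classification: dimensions of spin manifolds with 5 fixed points}\label{s6}

We begin with a known fact; see \cite{E} and \cite{BT}.

\begin{lem}\label{spinO}
Every circle action on a compact spin manifold satisfies (O).
\end{lem}

\begin{proof}
Fix an invariant metric. Let $F$ be a component of the fixed set of $g\in S^1$. Then $TM|_F=TF\oplus N_-\oplus N'$, where $g$ acts on $N_-$ by $-1$, and on $N'$ by rotations through angles in $(0,\pi)$. These rotations orient $N'$ and have a canonical lift to the spin group. Since $S^1$ is connected, $g$ lifts to the spin structure. Along $F$, the quotient of the two lifts is a continuous lift of $-1\in SO(N_-)$. If $N_-\neq0$, this is a choice of volume element, so it orients $N_-$. Hence $F$ is orientable.
\end{proof}

By Theorem \ref{main}, it remains to exclude large powers of 2. We do this with Adams operations, following the idea of the proof by Adams and Atiyah of the Hopf invariant one theorem \cite{AA}.

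Let $M$ be a compact connected spin $S^1$-manifold with 3 or 5 fixed points and dimension $2n$, where $n=2^c\geq16$. Put $h=n/2$. Consider the subalgebra of $H^*(M;\Q)$ generated by the Pontryagin classes, and let $P$ be its quotient by the radical of the form $\int_M\alpha\beta$. Let $P_i$ be the part of $P$ of degree $2i$. It vanishes for odd $i$ and is dual to $P_{n-i}$. Also $P_0\neq0$, because $\sign(M)\neq0$.

The next lemma is a form of the principle, used in \cite{LL,W1}, that few fixed points allow only few non-zero characteristic numbers.

\begin{lem}\label{P}
We have $\dim P\leq5$.
\end{lem}

\begin{proof}
Choose a homogeneous basis $\alpha_i$ of $P$ with dual basis $\beta_i$, and lift both to polynomials in the equivariant Pontryagin classes. By Theorem \ref{abbv}, the number $\sum_p\mu_M(p)\alpha_i(p)\beta_j(p)$ is $0$ if $\deg\alpha_i<\deg\alpha_j$, and is $\delta_{ij}$ if the degrees are equal. So the matrix of these numbers is invertible. Its rank is at most the number of fixed points.
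\end{proof}

Hence there is at most one $d$ with $0<d<h$ and $P_d\neq0$, and if there is one, then $\dim P_h\leq1$. If there is none, set $d=2$. In $P$ we can then write
\[
\xi:=\mathrm{ch}(TM\otimes\C)-2n=\xi_d+\xi_h+\xi_{n-d}+\xi_n,\qquad \xi_i\in P_i.
\]

Let $K\subset P$ be the $\Z_{(2)}$-algebra generated by the Chern characters of the exterior powers of $TM\otimes\C$. Let $\psi^j$ act on $P_i$ as multiplication by $j^i$. The Newton formulas for the Adams operations give
\begin{equation}\label{adams}
\psi^j\xi\in K\quad(j\geq1),\qquad \psi^2\xi-\xi^2\in2K.
\end{equation}
Let $G_i\subset P_i$ be the $\Z_{(2)}$-module of all $\alpha$ such that some element of $K$ equals $\alpha$ plus terms of higher degree. Then $G_iG_j\subset G_{i+j}$. On a spin manifold, $\int_M\hat A(M)\,\mathrm{ch}(E)$ is an integer for every complex vector bundle $E$ \cite{AH}. Therefore
\begin{equation}\label{integral}
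\int_M\alpha\in\Z_{(2)}\quad\text{for all }\alpha\in G_n.
\end{equation}

\begin{lem}\label{sixteen}
Suppose that $n=16$. Then $2^{10}\xi_{16}\in G_{16}$. If moreover $d=4$, then $\theta:=16\xi_8$ satisfies $\theta^2\in4G_{16}$.
\end{lem}

\begin{proof}
If $d=2$, then $(\psi^2-4)(\psi^3-3^8)(\psi^3-3^{14})\xi$ is an odd multiple of $2^{10}\xi_{16}$. For $d=4$ and $d=6$, let $J=\{1,2,3,5\}$. Taking third divided differences gives, respectively,
\[
\sum_{j\in J}\frac{\psi^j\xi}{j^4\prod_{i\in J\setminus\{j\}}(j^4-i^4)}=\xi_{16},\qquad
\sum_{j\in J}\frac{\psi^j\xi}{j^6\prod_{i\in J\setminus\{j\}}(j^2-i^2)}=1122\,\xi_{16}.
\]
The denominators contain the factor 2 at most 9 times in the first sum and at most 7 times in the second, and $1122=2\cdot561$. This proves the first claim.

Now let $d=4$. The element
\[
\eta=\tfrac1{975}\big(-1261\,\xi+82\,\psi^2\xi-\tfrac{17}{27}\,\psi^3\xi\big)\in K
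\]
has components $0$, $\theta$, and $0$ in $P_4$, $P_8$, and $P_{12}$. So $\theta\in G_8$. If $\theta\in2G_8$, we are done. Otherwise $\theta$ generates $G_8$, since $\dim P_8\leq1$. Thus $\xi_4^2=\kappa\theta$ for some $\kappa\in\Z_{(2)}$.

By \eqref{adams}, $(\psi^2\xi-16\xi-\xi^2)/2\in K$. This gives $(15-\kappa)\theta/2\in G_8$, so $\kappa$ is a unit. The element $\xi^2-\kappa\eta\in K$ shows that $2\xi_4\xi_8=\xi_4\theta/8$ lies in $G_{12}$. Multiplying by $\xi_4\in G_4$, we get $\kappa\theta^2/8\in G_{16}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{spin}}]
The manifolds $\mathbb{HP}^2\sqcup S^8$ and $\mathbb{HP}^4$ are examples in dimensions 8 and 16.

Conversely, pass to a connected component $M$ with 3 or 5 fixed points. Its signature is odd, so its dimension is not 4, because a spin 4-manifold has an even intersection form. By Lemma \ref{spinO} and Theorem \ref{main}, it is enough to show that $\sign(M)$ is even if $n=2^c\geq16$.

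Let $\nu$ be the 2-adic valuation. From the series for $\log(t/\tanh t)$, the Hirzebruch class of $M$ is $\exp(\sum_i\ell_i)$, where
\[
\ell_i=\gamma_i\xi_i,\qquad \gamma_i=\frac{2^i(2^{i-1}-1)B_i}{i},\qquad \nu(\gamma_i)=i-1-\nu(i).
\]
Here $i$ is even and $B_i$ is the Bernoulli number. Therefore
\begin{equation}\label{sig}
\sign(M)=\int_M\Big(\ell_n+\ell_d\ell_{n-d}+\frac{\ell_h^2}{2}+\frac{\ell_d^2\ell_h}{2}+\frac{\ell_d^4}{24}\Big),
\end{equation}
where the last two terms are present only if $h=2d$. Any other monomial of top degree would contain $\ell_d^2$ with $2d<h$, and then $P_{2d}=0$.

Put $s=\nu(d)\leq c-2$. For distinct even $i$ and $j$ we have $\nu(3^i-3^j)=\nu(i-j)+2$. Apply to $\xi$ the product of the operators $\psi^3-3^j$ over the indices $j\in\{d,h,n-d\}$ with $j<i$. For $i=d,h,n-d,n$ this gives
\[
\xi_d\in G_d,\quad 2^{s+2}\xi_h\in G_h,\quad 2^{2s+5}\xi_{n-d}\in G_{n-d},\quad 2^{2s+c+5}\xi_n\in G_n.
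\]
Hence $\ell_i\in2^{g_i}G_i$, where
\begin{align*}
g_d&=d-1-s, & g_h&=h-c-s-2,\\
g_{n-d}&=n-d-3s-6, & g_n&=n-2c-2s-6.
\end{align*}

If $n\geq32$, then $g_d\geq0$, $g_h\geq6$, $g_{n-d}\geq3$, and $g_n\geq10$. Moreover $g_d\geq4$ if $h=2d$. By \eqref{integral}, every term of \eqref{sig} has integral in $2\Z_{(2)}$.

If $n=16$, then $\nu(\gamma_{16})=11$, so $\ell_{16}\in2G_{16}$ by Lemma \ref{sixteen}. For $d=2,4,6$, the triple $(g_d,g_h,g_{n-d})$ equals $(0,1,5)$, $(1,0,0)$, $(4,1,1)$, respectively. So every term of \eqref{sig} lies in $2G_{16}$, except possibly $\ell_8^2/2$ when $d=4$. In that case $\ell_8$ is a unit multiple of $\theta$, and Lemma \ref{sixteen} gives $\ell_8^2/2\in2G_{16}$.

In all cases $\sign(M)$ is even, a contradiction.
\end{proof}

\section{Remaining questions on odd numbers of fixed points}\label{s7}

The natural statement to aim for is that, in positive dimension, five fixed points occur only in dimensions 4, 8, and 16, with no further assumption. Our results fall short of this in two ways.

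First, we do not remove condition (O), so Question \ref{q2} is not settled here for actions that violate it. The proof uses (O) to place the class $w(N)$ in the algebra $A_F$. Without it, $N$ has only a twisted Euler class. Some constraints on the weights that do not need (O) are proved in \cite{J2}.

Second, for manifolds that are not spin we do not exclude the powers of 2 from 32 on, because Section \ref{s6} relies on the integrality theorem for spin manifolds.

\begin{que}
Is there a compact oriented $S^1$-manifold of dimension greater than 16 with exactly five fixed points?
\end{que}

Under (O), the lowest dimension in which Question \ref{q1} is not yet decided is 20. There $k=3$ and $k=5$ are excluded by Theorem \ref{main}, and $\mathbb{CP}^2\times\mathbb{OP}^2$ realizes $k=9$. Only $k=7$ remains.

\end{document}
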